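\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\POI}{POI}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Ap}{\mathbf{Ap}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\R}{\mathscr{R}}

\title{Divisors of aperiodic inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we show that it is decidable whether a finite semigroup divides a finite aperiodic inverse semigroup, and whether it divides a monoid of order-preserving partial permutations of a finite chain. Both results follow from an explicit description of the divisors of any pseudovariety of aperiodic inverse semigroups in which membership depends only on the maximum $E$-disjunctive image. We also give an example showing that neither class can be recognised from the actions on the regular $\R$-classes alone.
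\end{abstract}

\maketitle

\part{Setting the scene}

\section{Introduction}

In this paper we give algorithms that recognise the divisors of two familiar kinds of finite inverse semigroup. A semigroup $T$ is \emph{inverse} if each $t\in T$ has exactly one \emph{inverse}, meaning an element $t^{-1}$ with $tt^{-1}t=t$ and $t^{-1}tt^{-1}=t^{-1}$. A semigroup $S$ \emph{divides} $T$ if it is a homomorphic image of a subsemigroup of $T$. This subsemigroup need not be closed under inversion, and so $S$ need not be inverse. A finite semigroup is \emph{aperiodic} if its subgroups are trivial. A \emph{pseudovariety of inverse semigroups} is a class $\I$ of finite inverse semigroups closed under inverse subsemigroups, homomorphic images and finite direct products. We write $\gen{\I}$ for the class of semigroups that divide a member of $\I$, which is the pseudovariety of semigroups generated by $\I$. A class is \emph{decidable} if an algorithm determines membership from a multiplication table. Decidability of $\gen{\I}$ does not follow directly from that of $\I$, because the definition puts no bound on the size of the semigroup being divided.

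Ash~\cite{Ash} proved that a finite semigroup divides a finite inverse semigroup if and only if its idempotents commute. This suggests that the divisors of the class $\Ap$ of finite aperiodic inverse semigroups should be the aperiodic semigroups with commuting idempotents. Higgins and Margolis~\cite{HM} showed that this is false. As far as we know, it has remained open since then whether $\gen{\Ap}$ is decidable.

A second problem concerns the monoid $\POI_m$ of order-preserving partial permutations of the chain $1<\cdots<m$. In 1987 Pin asked for an effective description of the divisors of the monoids of order-preserving transformations of finite chains; see~\cite{AV}. The injective version, which asks for the divisors of the monoids $\POI_m$, was taken up by Fernandes~\cite{F97,F08}. The \emph{inverse} semigroups among these divisors were characterised by Cowan and Reilly~\cite{CR} and by Fernandes~\cite{F98}. We know of no earlier algorithm for arbitrary finite semigroups.

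We solve both problems. Our main theorem is phrased in terms of $E$-disjunctive inverse semigroups, studied by Elliott, Levine and Mitchell in~\cite{ELM}. There, following O'Carroll, an inverse semigroup is recovered from its maximum $E$-disjunctive image by restricting an action of that image. We call a pseudovariety \emph{$E$-determined} if membership in it depends only on this image. These turn out to be precisely the pseudovarieties whose actions survive arbitrary restriction (Proposition~\ref{prop:subgraph}). It follows that every labelled graph has a largest quotient on which the labels generate a member of the pseudovariety. Our main theorem says that, in the aperiodic case, these quotients detect every obstruction to division, and that graphs of bounded size are enough (Theorem~\ref{thm:main}). Thus, \emph{for an $E$-determined pseudovariety $\I\subseteq\Ap$, the class $\gen{\I}$ is decidable if and only if $\I$ is} (Corollary~\ref{cor:transfer}).

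Several ingredients are borrowed. Factorising a word into boundedly many regular pieces, and joining the corresponding $\R$-classes by single edges, are ideas from Ash's proof~\cite{Ash}; see also Pin~\cite{Pin}. Largest quotients of the above kind appear in the study of pure and closed subgroups of free groups~\cite{BMMW,MSW}. Alternately enlarging and collapsing a graph is modelled on Stephen's procedure~\cite{Stephen}. Our contribution is to show that the collapse needed to remain in $\I$ is forced, and that it can be carried through the whole construction. Our argument does not settle Pin's question for non-injective maps, and it uses aperiodicity in an essential way.

The paper is in three parts. The rest of this part introduces $E$-determined pseudovarieties (Section~\ref{sec:edet}). In the second part we construct the quotient graphs (Section~\ref{sec:graphs}) and use them to obtain a necessary condition for division (Section~\ref{sec:values}). In the third part we prove that this condition is sufficient and deduce the two algorithms (Section~\ref{sec:main}). We finish with a semigroup on six points that acts in an order-preserving way on each of its regular $\R$-classes, but divides no finite aperiodic inverse semigroup (Section~\ref{sec:example}).

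\section{$E$-determined pseudovarieties}\label{sec:edet}

In this section we define the pseudovarieties covered by the main theorem, and check that our two examples are among them.

Apart from free semigroups and monoids, all semigroups are finite and non-empty. Maps act on the right. We write $S^1$ for $S$ with a new identity adjoined, even if $S$ is already a monoid, and $R_x$ for the $\R$-class of $x$. The symmetric inverse monoid on $X$ is $I_X$. We use the basic theory of Green's relations from~\cite{Howie}. We also use the Vagner--Preston theorem in the following form: an inverse semigroup $T$ embeds in $I_T$ when $t\in T$ acts by $x\mapsto xt$ on $\{x\in T\mid xt\mathrel{\R}x\}$.

A congruence on an inverse semigroup $T$ is \emph{idempotent-pure} if every class containing an idempotent consists of idempotents. If equality is the only such congruence, then $T$ is \emph{$E$-disjunctive}.

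\begin{lem}[{\cite[Sections 2 and 9]{ELM}}]\label{lem:elm}
Every inverse semigroup $T$ has a largest idempotent-pure congruence $\rho_T$. The quotient $T/\rho_T$ is $E$-disjunctive, and the natural map $T\to T/\rho_T$ is injective on each $\R$-class.
\end{lem}

The quotient $T/\rho_T$ is the \emph{maximum $E$-disjunctive image} of $T$.

\begin{dfn}[\textbf{$E$-determined.}]
A pseudovariety $\I$ of inverse semigroups is \emph{$E$-determined} if $T/\rho_T\in\I$ implies $T\in\I$ for every inverse semigroup $T$.
\end{dfn}

Let $\Ord$ be the class of inverse semigroups that embed in some $\POI_m$. The next lemma is essentially known (cf.~\cite{CR,F98}), but a proof is short enough to give.

\begin{lem}\label{lem:ord}
The following are equivalent for an inverse semigroup $T$:
\begin{enumerate}[\rm (1)]
\item $T\in\Ord$;
\item $T$ is a homomorphic image of an inverse subsemigroup of some $\POI_m$;
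\item every $\R$-class $R$ of $T$ has a linear order such that $xt<yt$ whenever $t\in T$, $x,y,xt,yt\in R$ and $x<y$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (1) implies (2). If (3) holds, then we order $T$ by placing its $\R$-classes one after another. The Vagner--Preston representation is then order-preserving, which gives (1).

Suppose that $U\leq\POI_m$ is inverse and that $\phi\colon U\to T$ is a surjective homomorphism. Let $f$ be the idempotent of $R$, and let $e$ be the least idempotent of $U$ mapping to $f$. If $x\in eU$ and $(x)\phi\in R$, then $xx^{-1}\leq e$ and $(xx^{-1})\phi=f$, and so $x\in R_e$. Hence $\phi$ maps $R_e$ onto $R$. Moreover, for $x\in R_e$ and $s\in U$, we have $xs\in R_e$ if and only if $(xs)\phi\in R$.

If $x,y\in R_e$ and $(x)\phi=(y)\phi$, then $xy^{-1}$ and $yx^{-1}$ both lie in $R_e$. Thus $xy^{-1}$ is an order-preserving permutation of $\dom(e)$, and so $x=y$. It therefore suffices to order $R_e$. Write $\dom(e)=\{i_1,\ldots,i_k\}$, and order the elements $x\in R_e$ lexicographically by the tuples $((i_1)x,\ldots,(i_k)x)$. If $xs,ys\in R_e$, then $s$ is defined and strictly increasing on the entries of both tuples. This proves (3).
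\end{proof}

\begin{proposition}\label{prop:examples}
The classes $\Ord\subseteq\Ap$ are decidable $E$-determined pseudovarieties. The members of $\gen{\Ord}$ are the divisors of the monoids $\POI_m$.
\end{proposition}

\begin{proof}
It is clear that $\Ap$ is a decidable pseudovariety containing $\Ord$. Every subgroup of $T$ lies in an $\R$-class, and so embeds in $T/\rho_T$ by Lemma~\ref{lem:elm}. Hence $\Ap$ is $E$-determined.

Since $\POI_l\times\POI_m$ embeds in $\POI_{l+m}$, Lemma~\ref{lem:ord} shows that $\Ord$ is a pseudovariety. Condition (3) of that lemma can be checked by trying all orders. By Lemma~\ref{lem:elm}, orders witnessing (3) for $T/\rho_T$ pull back to orders witnessing (3) for $T$. The last assertion is immediate from the definition of $\Ord$.
\end{proof}

Recall that $x\in S$ is \emph{regular} if $x\in xSx$. We record two standard facts.

\begin{lem}\label{lem:commute}
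Let $S$ be a semigroup whose idempotents commute.
\begin{enumerate}[\rm (1)]
\item The regular elements of $S$ form an inverse subsemigroup.
\item If $S$ is aperiodic, then every submonoid of $S^1$ has a zero.
\end{enumerate}
\end{lem}

\begin{proof}
If $x'$ and $y'$ are inverses of $x$ and $y$, then $xy(y'x')xy=x(x'x)(yy')y=xy$. So the regular elements form a regular subsemigroup with commuting idempotents, which proves (1). For (2), the minimal ideal of a submonoid is completely simple with commuting idempotents. It is therefore a group, and so is trivial.
\end{proof}

\part{Graphs and their values}

\section{Graphs of partial permutations}\label{sec:graphs}

In this section we interpret $E$-determinacy in terms of graphs, and construct the quotients on which the rest of the paper depends.

Let $A$ be a finite non-empty alphabet. A \emph{graph} over $A$ consists of a finite non-empty set of vertices and a set of edges $(p,a,q)$, where $p$ and $q$ are vertices and $a\in A$. A \emph{subgraph} is obtained by deleting vertices and edges. A \emph{morphism} is a map on vertices that takes edges to edges with the same label. Walks always follow edges forwards, and so they are labelled by words in $A^*$.

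A graph $\Gamma$ is \emph{injective} if distinct edges with the same label never share a source and never share a target. In this case each letter acts as a partial permutation of the vertices. We write $T(\Gamma)$ for the inverse semigroup that these partial permutations generate.

\begin{dfn}[\textbf{$\I$-graph.}]
Let $\I$ be a pseudovariety of inverse semigroups. An \emph{$\I$-graph} is an injective graph $\Gamma$ such that $T(\Gamma)\in\I$.
\end{dfn}

In the disjoint union of two $\I$-graphs $\Gamma$ and $\Gamma'$, the letters generate an inverse subsemigroup of $T(\Gamma)\times T(\Gamma')$. In the direct product $\Gamma\times\Gamma'$, where they act coordinatewise, they generate a homomorphic image of that subsemigroup. So both are $\I$-graphs. Subgraphs are where the $E$-disjunctive image enters.

\begin{proposition}\label{prop:subgraph}
A pseudovariety $\I$ of inverse semigroups is $E$-determined if and only if, over every alphabet, all subgraphs of $\I$-graphs are $\I$-graphs.
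\end{proposition}

\begin{proof}
$(\Rightarrow)$ Let $\Gamma'$ be a subgraph of an $\I$-graph $\Gamma$. Let $U$ be the inverse subsemigroup of $T(\Gamma')\times T(\Gamma)$ generated by the pairs of actions of the letters. If $(s',s)\in U$, then $s'$ is a restriction of $s$, and so $s'$ is idempotent whenever $s$ is. Thus the projection of $U$ onto $T(\Gamma)$ induces an idempotent-pure congruence, which is contained in $\rho_U$. Hence $U/\rho_U$ is a homomorphic image of $T(\Gamma)$, and belongs to $\I$. It follows that $U\in\I$, and therefore $T(\Gamma')\in\I$.

$(\Leftarrow)$ Suppose that $T/\rho_T\in\I$. The Vagner--Preston representations of $T$ and $T/\rho_T$ define graphs $\Gamma$ and $\Gamma'$ over the alphabet $T$, and $\Gamma'$ is an $\I$-graph. The graph $\Gamma$ is the disjoint union of the subgraphs spanned by the $\R$-classes. By Lemma~\ref{lem:elm}, each of these is isomorphic to a subgraph of $\Gamma'$. So $\Gamma$ is an $\I$-graph, and $T\cong T(\Gamma)\in\I$.
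\end{proof}

\begin{cor}\label{cor:quotient}
Let $\I$ be $E$-determined and let $\Gamma$ be any graph. Then there is an $\I$-graph $\Gamma^{\I}$ and a morphism $\Gamma\to\Gamma^{\I}$, surjective on vertices and edges, through which every morphism from $\Gamma$ to an $\I$-graph factors. If $\I$ is decidable, then $\Gamma^{\I}$ can be computed from $\Gamma$.
\end{cor}

\begin{proof}
For an equivalence relation $\theta$ on the vertices, let $\Gamma/\theta$ be the graph whose vertices are the $\theta$-classes and whose edges are the images of the edges of $\Gamma$. Call $\theta$ \emph{good} if $\Gamma/\theta$ is an $\I$-graph. By Proposition~\ref{prop:subgraph}, the kernel of any morphism to an $\I$-graph is good. Mapping to the one-vertex graph with a loop for every letter shows that a good relation exists. Mapping to $\Gamma/\theta\times\Gamma/\theta'$ shows that the intersection of two good relations is good. So there is a least good relation $\theta$, and we put $\Gamma^{\I}=\Gamma/\theta$. It can be found by testing every equivalence relation.
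\end{proof}

\section{Linear graphs}\label{sec:values}

In this section we attach an element of a semigroup to each graph of a certain shape. We then show that, in a member of $\gen{\I}$, this element is unchanged on passing to the quotient of Corollary~\ref{cor:quotient}.

By a \emph{component} of a graph we mean a strongly connected component, together with all the edges between its vertices.

\begin{dfn}[\textbf{Linear graph.}]
A \emph{linear graph} is a graph $\Delta$ with a chosen \emph{start} vertex and \emph{end} vertex, such that some walk from start to end uses every vertex and every edge. We say that $\Delta$ \emph{reads} $w\in A^*$ if $w$ labels a walk from start to end. Morphisms between linear graphs must preserve the start and the end.
\end{dfn}

A walk cannot return to a component that it has left. So the components of a linear graph can be listed as $C_0,\ldots,C_k$ in such a way that the only remaining edges are the \emph{bridges}
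\[
(q_{i-1},a_i,p_i),\qquad q_{i-1}\in C_{i-1},\quad p_i\in C_i,\quad 1\leq i\leq k.
\]
We write $p_0\in C_0$ for the start and $q_k\in C_k$ for the end, and call $p_i$ and $q_i$ the \emph{entry} and \emph{exit} of $C_i$. Conversely, every graph of this shape is linear. If $\Delta$ is linear, then so is $\Delta^{\I}$, with the images of the start and end of $\Delta$ as its start and end.

Let $S$ be an aperiodic semigroup with commuting idempotents. Let $w\mapsto[w]$ be a homomorphism $A^+\to S$, extended to $A^*\to S^1$. If $p$ is a vertex of a graph, then
\[
N_p=\{[w]\mid w\text{ labels a closed walk at }p\}
\]
is a submonoid of $S^1$. By Lemma~\ref{lem:commute} it has a zero, which we denote by $e_p$.

\begin{lem}\label{lem:spq}
Let $p$ and $q$ lie in the same component. There is $s_{p,q}\in S^1$ such that $s_{p,q}=e_p[w]=[w]e_q$ for every word $w$ labelling a walk from $p$ to $q$. Moreover, $s_{p,q}s_{q,p}=e_p$, and $s_{p,q}[a]=s_{p,r}$ for every edge $(q,a,r)$ of the component.
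\end{lem}

\begin{proof}
Let $v$ and $w$ label walks from $p$ to $q$, and let $z$ label a walk from $q$ to $p$. Since $[w]e_q[z]\in N_p$ and $[zv]\in N_q$,
\[
e_p[v]=e_p[w]e_q[z][v]=e_p[w]e_q.
\]
Since $[z]e_p[w]\in N_q$ and $[vz]\in N_p$,
\[
[v]e_q=[v][z]e_p[w]e_q=e_p[w]e_q.
\]
The right-hand sides agree and do not involve $v$, which proves the first assertion. Finally, $s_{p,q}s_{q,p}=e_p[w]e_q[z]=e_p$ and $s_{p,q}[a]=e_p[wa]=s_{p,r}$.
\end{proof}

\begin{dfn}[\textbf{Value.}]
With the above notation, the \emph{value} of a linear graph $\Delta$ is
\[
\val_S(\Delta)=s_{p_0,q_0}[a_1]s_{p_1,q_1}\cdots[a_k]s_{p_k,q_k}\in S^1.
\]
\end{dfn}

Note that $\val_S(\Delta)=[w]$ for some word $w$ read by $\Delta$. The value is computable, because the monoids $N_p$ can be found by a search in the finite set of pairs consisting of a vertex and an element of $S^1$.

\begin{proposition}\label{prop:necessary}
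Let $\I\subseteq\Ap$ be $E$-determined, let $S\in\gen{\I}$, and let $A^+\to S$ be a homomorphism. Then $S$ is aperiodic, its idempotents commute, and $\val_S(\Delta)=\val_S(\Delta^{\I})$ for every linear graph $\Delta$.
\end{proposition}

\begin{proof}
Let $\psi\colon U\to S$ be a surjective homomorphism, where $U$ is a subsemigroup of some $T\in\I$. Aperiodicity and commutation of idempotents pass to divisors, which gives the first two assertions. We may assume that $\Delta$ has an edge, since otherwise $\Delta^{\I}=\Delta$.

Lift the image of each letter to $U$, and so obtain a homomorphism $A^+\to U\subseteq T$. Each monoid $N_p$ computed in $T^1$ is mapped by $\psi$ onto the one computed in $S^1$, and so its zero is mapped to the zero. Thus $\val_S(\Delta)=(\val_T(\Delta))\psi$, and similarly for $\Delta^{\I}$. It therefore suffices to prove the equality in $T$, and we work in $T$ from now on.

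Regard $T$ as an inverse subsemigroup of some $I_X$, and let the adjoined identity fix all of $X$. The letters make $X$ into an $\I$-graph $\Gamma$. We claim that, for every linear graph $\Delta$ and all $x,y\in X$,
\begin{equation}\label{eq:val}
\val_T(\Delta)\text{ maps }x\text{ to }y\iff\text{some morphism }\Delta\to\Gamma\text{ maps the start to }x\text{ and the end to }y.
\end{equation}
The implication from right to left holds because $\val_T(\Delta)$ is the image of a word read by $\Delta$.

For the converse, put $x_0=x$ and $x_i=(x_{i-1})s_{p_{i-1},q_{i-1}}[a_i]$ for $1\leq i\leq k$. These points are defined, and $x_i\in\dom(s_{p_i,q_i})\subseteq\dom(e_{p_i})$ for all $i$. If $q\in C_i$, then $e_{p_i}=s_{p_i,q}s_{q,p_i}$, and so $(x_i)s_{p_i,q}$ is defined. Map $q$ to this point. By Lemma~\ref{lem:spq}, this preserves the edges of $C_i$. The vertex $p_i$ is mapped to $(x_i)e_{p_i}=x_i$, and so the bridges are preserved too. The start is mapped to $x$ and the end to $y$, which proves the claim.

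By Corollary~\ref{cor:quotient}, the right-hand side of \eqref{eq:val} holds for $\Delta$ if and only if it holds for $\Delta^{\I}$. So the two values are the same partial permutation.
\end{proof}

\part{Deciding division}

\section{The division theorem}\label{sec:main}

In this section we prove the converse of Proposition~\ref{prop:necessary}, with a bound on the size of the graphs that have to be examined.

\begin{theorem}\label{thm:main}
Let $\I$ be an $E$-determined pseudovariety of aperiodic inverse semigroups. Let $S$ be a semigroup of order $n$, let $A^+\to S$ be a surjective homomorphism with $A$ finite, and put $K=3\cdot n!$. Then the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $S$ divides a member of $\I$;
\item $S$ is aperiodic, its idempotents commute, and $\val_S(\Delta)=\val_S(\Delta^{\I})$ for every linear graph $\Delta$ over $A$;
\item $S$ is aperiodic, its idempotents commute, and $\val_S(\Delta)=\val_S(\Delta^{\I})$ for every linear graph $\Delta$ over $A$ with at most $nK^{n+1}$ vertices.
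\end{enumerate}
\end{theorem}

Proposition~\ref{prop:necessary} shows that (1) implies (2), and (2) trivially implies (3). Until the end of the proof we assume (3), and we write $\val$ for $\val_S$. The remaining implication is proved as follows:
\begin{itemize}
\item we single out the \emph{saturated} linear graphs, whose components are regular $\R$-classes of $S^1$;
\item we refine a saturated graph that reads a word $u$ to one with value $[u]$ (Lemma~\ref{lem:refine});
\item we turn the result into a saturated $\I$-graph without changing its value (Lemma~\ref{lem:normalise});
\item we show that these two steps either return the original graph or reduce a certain weight (Lemma~\ref{lem:minimal}).
\end{itemize}

\subsection{Saturated graphs}

By Lemma~\ref{lem:commute}, the regular elements of $S^1$ form an inverse monoid. If $e\in S^1$ is an idempotent, then $R_e$ consists of the regular elements $x$ with $xx^{-1}=e$. The \emph{Sch\"utzenberger graph} $\Gamma(e)$ has vertex set $R_e$, and has an edge $(x,a,x[a])$ whenever $x$ and $x[a]$ both lie in $R_e$. A word $w$ labels a walk from $x$ if and only if $x[w]\in R_e$, and the walk then ends at $x[w]$. The graph $\Gamma(e)$ is strongly connected and has at most $n$ vertices. In particular, $\Gamma(1)$ is a single vertex with no edges.

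In $\Gamma(e)$ we have $N_e=\{s\in S^1\mid es=e\}$. This monoid contains $e$, and so its zero $z$ satisfies $z=ez=e$. Hence
\begin{equation}\label{eq:schutz}
s_{e,x}=x\qquad\text{for every vertex }x\text{ of }\Gamma(e).
\end{equation}

The \emph{depth} of a strongly connected graph $C$ is
\[
d(C)=|S^1\setminus S^1e_pS^1|\in\{0,\ldots,n\},
\]
where $p$ is a vertex of $C$. This does not depend on $p$, since $e_p=s_{p,q}e_qs_{q,p}$ for all vertices $p$ and $q$ of $C$.

\begin{lem}\label{lem:schutz}
Let $e$ and $f$ be idempotents of $S^1$.
\begin{enumerate}[\rm (1)]
\item If $x\in R_f$ and $xe=x$, then $\lambda_x\colon y\mapsto xy$ is a morphism $\Gamma(e)\to\Gamma(f)$.
\item If $p$ is a vertex of a strongly connected graph $C$, then $\sigma\colon q\mapsto s_{p,q}$ is a morphism $C\to\Gamma(e_p)$. If $\phi\colon C\to\Gamma(f)$ is a morphism and $x=(p)\phi$, then $xe_p=x$ and $\phi=\sigma\lambda_x$.
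\item If $\phi\colon\Gamma(e)\to\Gamma(f)$ is a morphism, then $d(\Gamma(e))\leq d(\Gamma(f))$. If equality holds, then $\phi$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $y\in R_e$, then $xy\mathrel{\R}xe=x$, because $\R$ is a left congruence. Edges are clearly preserved.

(2) By Lemma~\ref{lem:spq}, $s_{p,q}\in R_{e_p}$ and $\sigma$ preserves edges. Some closed walk at $p$ has a label with image $e_p$, and applying $\phi$ to this walk gives $xe_p=x$. If $w$ labels a walk from $p$ to $q$, then $(q)\phi=x[w]=xe_p[w]=xs_{p,q}$.

(3) By (2) and \eqref{eq:schutz}, $\phi=\lambda_x$ for some $x\in R_f$ with $xe=x$. Thus $S^1fS^1=S^1xS^1\subseteq S^1eS^1$, which gives the inequality. If equality holds, then $x=xe$ and $e$ generate the same ideal. Since $S$ is finite, it follows that $x\mathrel{\mathscr L}e$, and so $x^{-1}x=e$. By (1), $\lambda_{x^{-1}}$ is a morphism $\Gamma(f)\to\Gamma(e)$, and it is inverse to $\lambda_x$.
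\end{proof}

\begin{dfn}[\textbf{Saturated.}]
A linear graph is \emph{saturated} if each of its components is isomorphic to $\Gamma(e)$ for some idempotent $e\in S^1$.
\end{dfn}

\begin{lem}\label{lem:saturate}
For every linear graph $\Delta$ there is a saturated graph $\Delta^\sharp$ with $\val(\Delta^\sharp)=\val(\Delta)$, and a morphism $\Delta\to\Delta^\sharp$ that induces a bijection on components. Every morphism from $\Delta$ to a saturated graph factors through this morphism.
\end{lem}

\begin{proof}
Replace each component $C_i$ by a copy of $\Gamma(e_{p_i})$ with entry $e_{p_i}$ and exit $s_{p_i,q_i}$, and keep the labels of the bridges. The value is unchanged, by \eqref{eq:schutz}. The maps $\sigma$ of Lemma~\ref{lem:schutz}(2) combine to give the morphism $\Delta\to\Delta^\sharp$.

A morphism $\phi$ from $\Delta$ to a saturated graph takes each $C_i$ into a single component. So, by the same lemma, its restriction to $C_i$ factors through $\Gamma(e_{p_i})$. The resulting maps send the entries and exits of $\Delta^\sharp$ to the vertices $(p_i)\phi$ and $(q_i)\phi$, and hence they preserve the bridges.
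\end{proof}

\subsection{Refining and normalising}

The next lemma is a form of Ash's factorisation~\cite{Ash}. It uses the classical Ramsey bound: every colouring of the edges of the complete graph on $K=3\cdot n!$ vertices with $n$ colours contains a monochromatic triangle.

\begin{lem}\label{lem:ash}
Every word in $A^*$ can be written as $w_0a_1w_1\cdots a_kw_k$, where $k+1<K$, each $a_j$ is a letter, and each $[w_j]$ is regular in $S^1$.
\end{lem}

\begin{proof}
Without the bound on $k$, such factorisations exist, since every $w_j$ may be taken to be empty. Choose one with $k$ least. For $0\leq i<j\leq k$, colour $\{i,j\}$ by $[a_{i+1}w_{i+1}\cdots a_jw_j]\in S$. If $k+1\geq K$, then there is a monochromatic triangle, and its colour is an idempotent. If $\{i,j\}$ is one of its edges, with $i<j$, then $[w_ia_{i+1}\cdots a_jw_j]$ is a product of two regular elements, and so is regular. This contradicts the choice of $k$.
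\end{proof}

\begin{lem}\label{lem:refine}
Let $\Lambda$ be a saturated graph that reads $u$. Then there is a saturated graph $\Delta$ that reads $u$ and has value $[u]$, and a morphism $\Delta\to\Lambda$ that maps fewer than $K$ components of $\Delta$ into each component of $\Lambda$.
\end{lem}

\begin{proof}
Fix a walk labelled by $u$ from the start of $\Lambda$ to its end. Cut $u$ at the bridges, and apply Lemma~\ref{lem:ash} to each of the resulting pieces. This gives a factorisation $u=w_0a_1w_1\cdots a_lw_l$ in which every $r_j=[w_j]$ is regular. Each $w_j$ is read inside one component of $\Lambda$, and fewer than $K$ of them are read inside any given component.

Put $f_j=r_jr_j^{-1}$. Let $\Delta$ have as its components copies of $\Gamma(f_0),\ldots,\Gamma(f_l)$, where the $j$th has entry $f_j$ and exit $r_j$. Join them by bridges labelled $a_1,\ldots,a_l$. Since $f_j[w_j]=r_j$, the graph $\Delta$ reads $u$. By \eqref{eq:schutz}, its value is $r_0[a_1]r_1\cdots[a_l]r_l=[u]$.

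In $\Lambda$, the factor $w_j$ is read from some vertex $x$ to the vertex $xr_j$, inside a component that we identify with some $\Gamma(f)$. Thus $xf_jx^{-1}=(xr_j)(xr_j)^{-1}=f=xx^{-1}$, and so
\[
xf_j=xf_jx^{-1}x=xx^{-1}x=x.
\]
By Lemma~\ref{lem:schutz}(1), $\lambda_x$ is a morphism $\Gamma(f_j)\to\Gamma(f)$. It takes the entry to $x$ and the exit to $xr_j$. These morphisms therefore combine to give the required morphism $\Delta\to\Lambda$.
\end{proof}

The graph $\Delta$ just constructed need not be an $\I$-graph, or even injective. We repair this next. This is the only step that uses the equalities in Theorem~\ref{thm:main}(3).

\begin{lem}\label{lem:normalise}
Let $\Delta$ be a saturated graph with at most $K^{n+1}$ components, and let $\phi$ be a morphism from $\Delta$ to a saturated $\I$-graph $\Lambda$. Then $\phi$ factors as $\Delta\to\Lambda'\to\Lambda$, where $\Lambda'$ is a saturated $\I$-graph, $\val(\Lambda')=\val(\Delta)$, and every component of $\Lambda'$ contains the image of a component of $\Delta$.
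\end{lem}

\begin{proof}
Define $\Delta_0=\Delta$ and $\Delta_{j+1}=(\Delta_j^{\I})^\sharp$. By Corollary~\ref{cor:quotient} and Lemma~\ref{lem:saturate}, there are morphisms
\[
\Delta_j\longrightarrow\Delta_j^{\I}\longrightarrow\Delta_{j+1},
\]
each of which induces a surjection on components, and $\phi$ factors through every $\Delta_j$. In particular, $\Delta_j$ is a saturated graph with at most $K^{n+1}$ components, and so it has at most $nK^{n+1}$ vertices. Hence
\[
\val(\Delta_{j+1})=\val(\Delta_j^{\I})=\val(\Delta_j).
\]
It remains to show that some $\Delta_j$ is an $\I$-graph, since we may then take $\Lambda'=\Delta_j$.

The number of components of $\Delta_j$ never increases, and so it is eventually constant. From then on, $\Delta_j\to\Delta_{j+1}$ induces a bijection on components, and by Lemma~\ref{lem:schutz}(3) their depths never decrease. Depths are at most $n$, and so for some such $j$ they are all unchanged. For this $j$, the morphism $\Delta_j\to\Delta_{j+1}$ is an isomorphism on each component, and hence is injective on vertices. Then so is $\Delta_j\to\Delta_j^{\I}$. This morphism is also surjective on vertices and edges, and so $\Delta_j\cong\Delta_j^{\I}$.
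\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

The \emph{weight} of a saturated graph $\Lambda$ is
\[
\wt(\Lambda)=\sum_C K^{d(C)},
\]
where $C$ runs over its components. A \emph{test} is a saturated $\I$-graph of weight at most $K^n$. A test has at most $K^n$ components, and so there are only finitely many tests up to isomorphism.

By Lemma~\ref{lem:commute}(2), $S$ has a zero $0$. The graph $\Gamma(0)$ is a single vertex with a loop for every letter. It is an $\I$-graph of weight $K^n$, and so it is a test that reads every word.

\begin{lem}\label{lem:minimal}
Let $u\in A^+$. If $\Lambda$ has least weight among the tests that read $u$, then $\val(\Lambda)=[u]$.
\end{lem}

\begin{proof}
Let $\Delta\to\Lambda$ be given by Lemma~\ref{lem:refine}. Then $\Delta$ has fewer than $K^{n+1}$ components, and so Lemma~\ref{lem:normalise} applies. We obtain a saturated $\I$-graph $\Lambda'$ that reads $u$ and has value $[u]$, together with a morphism $\psi\colon\Lambda'\to\Lambda$.

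Let $C$ be a component of $\Lambda$, and say that a component of $\Lambda'$ \emph{lies over} $C$ if $\psi$ maps it into $C$. By the two lemmas just used, fewer than $K$ components lie over $C$. A walk from the start of $\Lambda'$ to its end is mapped to a walk that enters $C$ and never returns after leaving it. So at least one component lies over $C$, and those that do are consecutive. By Lemma~\ref{lem:schutz}(3), each of them has depth at most $d(C)$. There are two cases.

\medskip
\noindent\textbf{Case 1:} exactly one component $C'$ lies over $C$. Then $K^{d(C')}\leq K^{d(C)}$. If equality holds, then $\psi$ restricts to an isomorphism $C'\to C$.

\medskip
\noindent\textbf{Case 2:} at least two components lie over $C$. Let $C'$ be any one of them. Some bridge of $\Lambda'$ joins $C'$ to another of them, and $\psi$ maps this bridge to an edge of $C$. Let $a$ be its label, and let $q$ be its endpoint in $C'$.

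Suppose that $d(C')=d(C)$, so that $\psi$ restricts to an isomorphism $C'\to C$. If the bridge leaves $q$, then an edge of $C$ labelled $a$ leaves $(q)\psi$, and so an edge of $C'$ labelled $a$ leaves $q$. If the bridge enters $q$, then likewise an edge of $C'$ labelled $a$ enters $q$. Both possibilities contradict the injectivity of $\Lambda'$. Hence $d(C')<d(C)$. The components over $C$ therefore contribute less than $K\cdot K^{d(C)-1}=K^{d(C)}$ to $\wt(\Lambda')$.

\medskip
Summing over $C$ gives $\wt(\Lambda')\leq\wt(\Lambda)$. So $\Lambda'$ is a test that reads $u$, and the two weights are equal by the choice of $\Lambda$. Thus every component of $\Lambda$ falls under Case 1, with equality. It follows that $\psi$ is a bijection on vertices, is an isomorphism on each component, and matches up the bridges. Hence $\psi$ is an isomorphism of linear graphs, and $\val(\Lambda)=\val(\Lambda')=[u]$.
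\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to deduce (1) from (3). Let $\Gamma$ be the disjoint union of one test from each isomorphism class. Then $T(\Gamma)\in\I$. Suppose that $u,v\in A^+$ induce the same partial permutation of $\Gamma$. Then they are read by exactly the same tests. If $\Lambda$ has least weight among these tests, then $[u]=\val(\Lambda)=[v]$ by Lemma~\ref{lem:minimal}. So $S$ is a homomorphic image of the subsemigroup of $T(\Gamma)$ generated by the letters.
\end{proof}

We can now give the algorithms.

\begin{cor}\label{cor:transfer}
Let $\I$ be an $E$-determined pseudovariety of aperiodic inverse semigroups. Then $\gen{\I}$ is decidable if and only if $\I$ is decidable.
\end{cor}

\begin{proof}
$(\Leftarrow)$ Given $S$, take $A=S$. Check that $S$ is aperiodic and that its idempotents commute. Then list the finitely many linear graphs $\Delta$ in Theorem~\ref{thm:main}(3), compute each $\Delta^{\I}$ by Corollary~\ref{cor:quotient}, and compare the values.

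$(\Rightarrow)$ It suffices to show that every inverse semigroup $S\in\gen{\I}$ belongs to $\I$. Let $\psi\colon U\to S$ be a surjective homomorphism, where $U$ is a subsemigroup of $T\in\I$. Given $s\in S$, choose preimages $x$ and $y$ of $s$ and $s^{-1}$, and choose $k\geq1$ such that $(xy)^k$ is idempotent. Then $(xy)^kx$ is a regular element of $U$ that maps to $s$. By Lemma~\ref{lem:commute}(1), the regular elements of $U$ form an inverse subsemigroup of $T$, and we have shown that it maps onto $S$.
\end{proof}

Combining this with Proposition~\ref{prop:examples} answers the two questions from the introduction.

\begin{cor}\label{cor:decidable}
There are algorithms that, given a finite semigroup $S$, decide:
\begin{enumerate}[\rm (1)]
\item whether $S$ divides a finite aperiodic inverse semigroup;
\item whether $S$ divides $\POI_m$ for some $m$.
\end{enumerate}
\end{cor}

\section{An obstruction outside the regular $\R$-classes}\label{sec:example}

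In this section we show that graphs with more than one component are really needed. By Lemma~\ref{lem:ord}, an inverse semigroup divides some $\POI_m$ precisely when its action on every $\R$-class preserves a linear order. It is natural to hope that the same condition on the regular $\R$-classes works for all aperiodic semigroups with commuting idempotents. In fact, it does not even imply membership in the larger class $\gen{\Ap}$.

\begin{ex}\label{ex:six}
Let $S$ be the subsemigroup of $I_{\{0,\ldots,5\}}$ generated, without taking inverses, by
\[
a=\{(0,5),(1,2),(4,3)\},\quad b=\{(2,3),(5,5)\},\quad c=\{(0,1),(4,0)\},\quad d=\{(3,4)\}.
\]
Then $S$ is aperiodic and its idempotents commute. Every regular $\R$-class of $S$ has a linear order for which $S$ acts on it by order-preserving partial permutations. However, $S$ divides no finite aperiodic inverse semigroup.
\end{ex}

\begin{figure}[ht]
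\begin{tikzpicture}[>=stealth, v/.style={circle,draw,inner sep=2pt}]
\node[v] (v0) at (0:1.6) {$0$};
\node[v] (v1) at (72:1.6) {$1$};
\node[v] (v2) at (144:1.6) {$2$};
\node[v] (v3) at (216:1.6) {$3$};
\node[v] (v4) at (288:1.6) {$4$};
\node[v] (v5) at (4,0) {$5$};
\draw[->] (v0) to node[above right] {$c$} (v1);
\draw[->] (v1) to node[above] {$a$} (v2);
\draw[->] (v2) to node[left] {$b$} (v3);
\draw[->] (v3) to[bend right=20] node[below] {$d$} (v4);
\draw[->] (v4) to[bend right=20] node[above] {$a$} (v3);
\draw[->] (v4) to node[below right] {$c$} (v0);
\draw[->] (v0) to node[above] {$a$} (v5);
\draw[->] (v5) to[loop right] node {$b$} (v5);
\end{tikzpicture}
\caption{The linear graph $\Delta$ of Example~\ref{ex:six}, with start $0$ and end $5$.}\label{fig:six}
\end{figure}

\begin{proof}
The generators define the linear graph $\Delta$ in Figure~\ref{fig:six}, whose components are $\{0,\ldots,4\}$ and $\{5\}$. The idempotents of $S$ are partial identities, and so they commute.

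The only non-empty words that are defined on two or more points are $a$, $b$, $c$, $ab$, $ca$ and $cab$. Every idempotent is represented by arbitrarily long words, and so it has rank at most $1$. The same is then true of every regular element, and it follows that $S$ is aperiodic. If $\{(p,q)\}$ is regular in $S$, then $p$ and $q$ lie in the same component of $\Delta$. Conversely, all such maps belong to $S$, since $d=\{(3,4)\}$ and $b^2=\{(5,5)\}$. So $S$ acts on each non-zero regular $\R$-class as it does on one of the two components. The order $4<0<1<3<2$ is preserved on the first, and there is nothing to check on the second or on the class of the empty map.

In $T(\Delta)$, the element $aba^{-1}c$ interchanges $0$ and $1$. So the corresponding element of $T(\Delta^{\Ap})$ interchanges their images. Since $T(\Delta^{\Ap})$ is aperiodic, these images coincide. Hence $\Delta^{\Ap}$ has a loop labelled $c$ at its start $p$. But $c^3=\varnothing$ in $S$, and so $e_p=\varnothing$ and $\val_S(\Delta^{\Ap})=\varnothing$. On the other hand, $\val_S(\Delta)$ is represented by a word that $\Delta$ reads, and so it maps $0$ to $5$. By Proposition~\ref{prop:necessary}, $S\notin\gen{\Ap}$.
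\end{proof}

\end{document}
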